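\documentclass[twoside]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Sp}{\mathbb S^{n-1}}
\newcommand{\I}{\mathcal I}
\newcommand{\C}{\mathcal C}
\newcommand{\Sl}{\mathcal S_\lambda}
\newcommand{\ii}{\mathrm i}
\newcommand{\Rea}{\operatorname{Re}}
\newcommand{\Ima}{\operatorname{Im}}
\newcommand{\dv}{\operatorname{div}}

\title{Nonexistence and Classification of Critical $\Z_2$ Harmonic Functions with Quadric Branching Sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

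\begin{document}
\maketitle

\begin{abstract}
We prove that a hyperboloid of codimension two in $\R^n$, $n\ge3$, is never the branching set of a nonzero critical $\Z_2$ harmonic function or $1$-form. No growth condition is imposed. The obstruction is already present on a single spherical shell $R<|x|<2R$, as soon as $R$ is at least thirty times the largest semi-axis. For $n=3$ this proves a conjecture of Zhou, who obtained the result for functions of finite frequency at infinity.

We also show that singular quadrics carry no critical $\Z_2$ harmonic functions, and that a smooth quadric carries a nonzero critical solution of polynomial growth exactly when its quadratic part is semidefinite. In that case one explicit formula gives a nondegenerate solution.
\end{abstract}

\tableofcontents

\section{Introduction}

A $\Z_2$ harmonic function is a harmonic function that is defined only up to sign and changes sign around a set $\Sigma$ of codimension two. Such a function typically vanishes like the square root of the distance to $\Sigma$. The ones needed in geometry vanish faster, and this requirement turns $\Sigma$ into a free boundary. We study which quadrics can be such free boundaries.

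\paragraph{Gauge theory and calibrated geometry.}
Taubes found $\Z_2$ harmonic $1$-forms as limits of diverging sequences of $\operatorname{PSL}(2,\mathbb C)$ connections \cite{Tau13}. They also give the linear model for the branched maximal sections in Donaldson's description of collapsing $G_2$ manifolds \cite{Don17,Don21}, and He showed that nondegenerate ones generate branched deformations of special Lagrangian submanifolds \cite{He23}.

\paragraph{Euclidean models.}
Taubes and Wu constructed homogeneous examples on $\R^3$ branched along finitely many rays \cite{TW20}. Chen and He proved that four rays, two of which are opposite, never support such an example \cite{CH24}. Donaldson \cite{Don25} and Yan \cite{Yan25} found examples branched along ellipses and ellipsoids. Li, Mashayekhi and Zhang characterized these among solutions with a smooth compact branching set and a nondegenerate quadratic asymptote \cite{LMZ26}. Zhou \cite{Zho26} treated the unbounded conics in $\R^3$. He constructed a global example for every parabola and a local example near every hyperbola.

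\medskip
We now fix our conventions. Let $n\ge3$ and write $x=(x',x_n)\in\R^{n-1}\times\R$. Let $Q(x')$ be a real polynomial of degree two that takes both signs, and let $q$ be its homogeneous quadratic part. The associated \emph{quadric} is
\[
\Sigma_Q:=\{x\in\R^n: x_n=0,\ Q(x')=0\}.
\]
Let $\I$ be the flat real line bundle on $\R^n\setminus\Sigma_Q$ with the monodromy of $(Q+\ii x_n)^{1/2}$. If $U\subset\R^n$ is simply connected, this is the only flat line bundle on $U\setminus\Sigma_Q$ with monodromy $-1$ around $\Sigma_Q$.

\begin{definition}
A \emph{$\Z_2$ harmonic function} on an open set $U$ is a harmonic section $f$ of $\I$ over $U\setminus\Sigma_Q$ with $|f|,|df|\in L^2_{\rm loc}(U)$. A \emph{$\Z_2$ harmonic $1$-form} is an $\I$-valued $1$-form $v$ with $dv=d^*v=0$ on $U\setminus\Sigma_Q$ and $|v|\in L^2_{\rm loc}(U)$.
\end{definition}

Near a smooth point of $\Sigma_Q$, such a form is the differential of a unique $\Z_2$ harmonic function. Globally it need not be exact. In terms of a complex normal coordinate $\zeta$, Donaldson's expansion \cite{Don21} reads
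\[
f=\Rea(A\zeta^{1/2})+O(|\zeta|^{3/2}),\qquad\text{and}\qquad
f=\Rea(B\zeta^{3/2})+O(|\zeta|^{5/2})\quad\text{if }A\equiv0 .
\]

\begin{definition}
The function $f$ is \emph{critical} if $A$ vanishes on the smooth part of $\Sigma_Q$. It is \emph{nondegenerate} if in addition $B$ has no zeros. A $1$-form is critical if its local primitives are.
\end{definition}

Zhou conjectured that no nondegenerate $\Z_2$ harmonic function on all of $\R^3$ is branched along a hyperbola. He proved that there is no critical one whose Almgren frequency is bounded at infinity \cite[Section 3.2]{Zho26}. Our main result removes this hypothesis. It holds in every dimension and signature, and it only involves a bounded region.

\begin{theorem}\label{thm:hyp}
Let $a_1,\dots,a_{n-1}$ be nonzero real numbers, not all of the same sign, and put $h=\max_i|a_i|^{1/2}$. If $R\ge30h$, then every critical $\Z_2$ harmonic function or $1$-form on the shell $\{R<|x|<2R\}$ with branching set
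\[
\mathcal H=\Big\{x_n=0,\ \sum_{i=1}^{n-1}\frac{x_i^2}{a_i}=1\Big\}
\]
vanishes identically. In particular, there is no nonzero one on $\R^n$, or on the complement of a ball.
\end{theorem}

Harmonic sections of the affine bundles considered in \cite{Don21,Zho26} are covered through their differentials. Zhou's local examples show that the shell cannot be replaced by a neighborhood of $\mathcal H$. The constant $30$ has not been optimized.

A singular quadric is a translate of $\Sigma_q$ for an indefinite form $q$. These are excluded even locally.

\begin{theorem}\label{thm:cone}
Let $q$ be an indefinite quadratic form on $\R^{n-1}$, possibly degenerate. Every critical $\Z_2$ harmonic function with branching set $\Sigma_q$ on a ball about the origin vanishes identically.
\end{theorem}

For $n=3$ the homogeneous case is contained in the theorem of Chen and He. Our proof is independent of theirs. Combining Theorem \ref{thm:cone} with a construction, we classify the smooth quadrics.

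\begin{theorem}\label{thm:class}
Suppose that $\Sigma_Q$ is smooth. The following are equivalent.
\begin{enumerate}
\item The form $q$ is semidefinite. That is, $\Sigma_Q$ is an ellipsoid, an elliptic paraboloid, a cylinder over one of these, or a pair of parallel planes.
\item $\Sigma_Q$ is the branching set of a nondegenerate $\Z_2$ harmonic function on $\R^n$ whose differential has polynomial growth.
\item $\Sigma_Q$ is the branching set of a nonzero critical $\Z_2$ harmonic $1$-form on $\R^n$ of polynomial growth.
\end{enumerate}
\end{theorem}

Existence is due to Donaldson and Yan for ellipsoids and to Zhou for parabolas. Zhou also anticipated the higher-dimensional paraboloids. In dimension three an indefinite $q$ is nondegenerate, so the three theorems give a classification with no growth condition.

\begin{corollary}
A quadric $\Sigma_Q\subset\R^3$ is the branching set of a nonzero critical $\Z_2$ harmonic function on $\R^3$ if and only if it is an ellipse, a parabola, or a pair of parallel lines.
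\end{corollary}

For $n\ge4$ there are further smooth indefinite quadrics: hyperbolic paraboloids, and cylinders over these or over hyperboloids. For them we have not been able to remove the growth condition from Theorem \ref{thm:class}.

Zhou's proof passes to a limit at infinity, which requires control of the growth. To prove Theorem \ref{thm:hyp} we instead expand on confocal ellipsoids. Each mode solves an ordinary differential equation in the confocal parameter $\lambda$, and criticality becomes an infinite linear relation among the modes. We continue this relation analytically around $\lambda=\infty$, which separates modes with different monodromy. Modes with the same monodromy are then separated by a residue pairing on $\mathcal H$. Finally, the result for cones shows that a single mode is never critical.

Section 2 contains the local analysis and Section 3 treats cones. Theorem \ref{thm:hyp} is proved in Section 4 and Theorem \ref{thm:class} in Section 5.

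\section{Planar Branching Sets}

In this section $\Sigma=\Sigma_Q$ is any quadric. Let $D$ be one of the two regions $\{x_n=0,\ \pm Q>0\}$, let $D'$ be the other, and let $\varepsilon=\pm1$ be the sign of $Q$ on $D$. The reflection $x_n\mapsto-x_n$ has a unique flat lift to $\I$ that is the identity over $D$, and this lift is $-1$ over $D'$. We call a section or a $1$-form \emph{even} if it is invariant under this lift.

Anti-invariant objects are even with respect to $D'$. Both parts of a critical harmonic object are again critical and harmonic, so it suffices to treat even objects. We trivialize $\I$ over $\{x_n\ge0\}\setminus\Sigma$. An even harmonic section is then a harmonic function in the upper half-space that vanishes on $D'$ and satisfies the Neumann condition on $D$. Donaldson makes a reduction of this kind in \cite{Don25}.

\subsection{Regularity}

\begin{lemma}\label{lem:energy}
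Let $f$ be a $\Z_2$ harmonic function on $U$. Then $\int\langle df,d\psi\rangle=0$ for every section $\psi$ with compact support in $U$ and $|\psi|,|d\psi|\in L^2$. For $U'\Subset U$,
\[
\sup_{U'}|f|+\|df\|_{L^2(U')}\le C\|f\|_{L^2(U)},
\]
where $C$ depends only on $U$ and $U'$.
\end{lemma}

\begin{proof}
The set $\Sigma$ has locally finite $(n-2)$-dimensional measure, hence capacity zero. By truncating $\psi$ and multiplying by cut-off functions of small energy, we approximate it in $W^{1,2}$ by sections supported away from $\Sigma$. This proves the first claim.

The choice $\psi=\chi^2f$ gives the gradient bound. The choice $\psi=\chi f(|f|^2+\delta)^{-1/2}$, with $\chi\ge0$ and $\delta\to0$, shows that $|f|$ is subharmonic on $U$. This gives the pointwise bound.
\end{proof}

Near a smooth point of $\Sigma$, let $\sigma\in\Sigma$ be the nearest point to $x$, and let $s$ be the signed distance from $x'$ to $\Sigma$, positive on $D$. Put
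\[
\zeta=s+\ii x_n=re^{\ii\theta}=w^2,\qquad w=w_1+\ii w_2 .
\]
Then $\Delta=\partial_s^2+\partial_n^2+\kappa\,\partial_s+\Delta_s$, where $\kappa(\sigma,s)$ is smooth and $\Delta_s$ is an elliptic operator in $\sigma$ depending smoothly on $s$.

Let $\C^\gamma$ be the class of sections $r^\gamma G(\sigma,r,\theta)$ with $G$ smooth up to $r=0$. A smooth vector field maps $\C^\gamma$ to $\C^{\gamma-1}$, and it preserves $\C^\gamma$ if it is tangent to $\Sigma$.

We need a differentiable form of Donaldson's expansion, and include a short proof. The subelliptic structure that it uses is familiar from the thin obstacle problem \cite{KPS15}.

\begin{lemma}\label{lem:reg}
The following hold near the smooth part of $\Sigma$.
\begin{enumerate}
\item A $\Z_2$ harmonic function is a smooth odd function of $(\sigma,w)$, and so lies in $\C^{1/2}$. An $L^2_{\rm loc}$ limit of such functions is $\Z_2$ harmonic, and the convergence is $C^\infty_{\rm loc}$ in $(\sigma,w)$.
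\item If $f$ is even and $\Z_2$ harmonic, then $f|_D=|Q|^{1/2}u_f$ with $u_f$ smooth up to $\Sigma$. Moreover,
\begin{equation}\label{eq:exp}
f=A_f(\sigma)\big(1-\tfrac14\kappa(\sigma,0)r\big)\Rea\zeta^{1/2}+B_f(\sigma)\Rea\zeta^{3/2}\pmod{\C^{5/2}},
\end{equation}
where $A_f=|\nabla Q|^{1/2}u_f|_\Sigma$.
\item If $g\in\C^{-3/2}$ is even, harmonic off $\Sigma$, and $g|_D=O(s^{1/2})$, then $g\in\C^{1/2}$. In particular $g$ is $\Z_2$ harmonic.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) In the coordinates $(\sigma,w)$,
\begin{equation}\label{eq:grushin}
4|w|^2\Delta=\partial_{w_1}^2+\partial_{w_2}^2+2\kappa(w_1\partial_{w_1}-w_2\partial_{w_2})+4|w|^2\Delta_s .
\end{equation}
The function $f$ is bounded, and $\nabla_wf\in L^2$ by conformal invariance. Since $\{w=0\}$ has capacity zero, $f$ is annihilated by \eqref{eq:grushin} in the sense of distributions across this set.

Write $\Delta_s=\sum X_j^2+X_0$ with vector fields in the $\sigma$ directions. Up to a first-order term, \eqref{eq:grushin} is the sum of the squares of the fields $\partial_{w_k}$ and $2w_kX_j$. These fields and their brackets span the tangent space at every point. By H\"ormander's theorem \cite{Hor67}, every distributional solution of such an equation is smooth.

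By the closed graph theorem, locally uniform convergence of solutions then implies $C^\infty_{\rm loc}$ convergence. Lemma \ref{lem:energy} gives the rest of (1).

(2) An even $f$ is even in $w_2$ and odd in $w_1$. On $D$ we have $w_2=0$ and $s=w_1^2$, so $s^{-1/2}f$ is a smooth function of $(\sigma,s)$. The Taylor expansion in $w$ has the form $A_fw_1+B_f\Rea w^3+C_f|w|^2w_1+O(|w|^5)$. The linear terms of the equation give $8C_f+2\kappa A_f=0$.

(3) Suppose $g=r^\gamma G_0(\sigma,\theta)$ modulo $\C^{\gamma+1}$, with $\gamma\in\{-3/2,-1/2\}$. The leading term of $\Delta g=0$ is $\partial_\theta^2G_0+\gamma^2G_0=0$. By evenness, $G_0$ is a multiple of $\cos\gamma\theta$. It vanishes at $\theta=0$, so $G_0=0$. We apply this twice.
\end{proof}

\subsection{A Green identity}

The next lemma is of the same kind as the identities used on $\mathbb S^2$ by Taubes and Wu \cite{TW24} and by Chen and He \cite{CH24}.

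\begin{lemma}\label{lem:green}
Let $f,g$ be even $\Z_2$ harmonic functions on an open set in which $\Sigma$ is smooth. For an affine function $\ell(x')$, put
\[
X=\ell\,\partial_n-x_n\sum_{i<n}(\partial_i\ell)\partial_i,\qquad J=Xf\,\nabla(Xg)-Xg\,\nabla(Xf).
\]
Then $J\in L^1_{\rm loc}$ and, as distributions,
\[
\dv J=\frac{3\pi}{4}\,\ell^2\,(B_fA_g-A_fB_g)\,dS_\Sigma .
\]
\end{lemma}

\begin{proof}
Since $X$ is a Killing field, $\dv J=0$ off $\Sigma$. Applied to a function of $\sigma$, the field $X$ gives $O(r)$. Hence \eqref{eq:exp} yields
\[
Xf=A_f\Psi+\ell(\sigma)B_f\Psi_1\pmod{\C^{3/2}},
\]
where $\Psi$ and $\Psi_1$ do not depend on $f$, and
\[
\Psi=\tfrac12\ell(\sigma)\,r^{-1/2}\sin\tfrac\theta2\pmod{\C^{1/2}},\qquad
\Psi_1=-\tfrac32r^{1/2}\sin\tfrac\theta2 .
\]
It follows that
\[
J=\Psi^2(A_f\nabla A_g-A_g\nabla A_f)+\ell\,(A_fB_g-B_fA_g)(\Psi\nabla\Psi_1-\Psi_1\nabla\Psi)+O(1).
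\]
Thus $|J|=O(r^{-1})$. The first term is orthogonal to $\partial_r$, and
\[
\Psi\,\partial_r\Psi_1-\Psi_1\partial_r\Psi=-\frac{3\ell}{4r}\sin^2\frac\theta2+O(1).
\]
Integrating over the boundary of a shrinking tube about $\Sigma$ gives the formula.
\end{proof}

\section{Conical Branching Sets}

\subsection{Eigensections}

Let $q$ be indefinite, and put $Z=\Sigma_q\cap\Sp$. The even sections of finite energy on $\Sp\setminus Z$ are the $W^{1,2}$ functions on the upper hemisphere that vanish on $D'$. On these the Laplacian has discrete positive spectrum. We write the eigenvalues as
\[
\Lambda_\nu=\nu(\nu+n-2),\qquad \nu\in\mathcal N\subset(0,\infty),
\]
and denote the eigenspaces by $V_\nu$. Comparison with the Neumann problem on the hemisphere shows that the counting function of $\mathcal N$ grows at most polynomially. For $\phi\in V_\nu$, both $|x|^\nu\phi$ and $|x|^{2-n-\nu}\phi$ are $\Z_2$ harmonic away from the origin.

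For the rest of this subsection, let $q=\sum_{i<n}x_i^2/a_i$ with $a_i$ and $h$ as in Theorem \ref{thm:hyp}, and put $a_n=0$. Then $Z$ is smooth. For an even section $\phi$ on the sphere, let $\tau\phi$ denote the boundary value on $Z$ of $\phi/|q|^{1/2}$, taken from $D$. Applying Lemma \ref{lem:reg}(1) to $|x|^\nu\phi$ on the shell $e^{-\delta}<|x|<e^\delta$, we obtain for every $\delta>0$
\begin{equation}\label{eq:trace}
\|\tau\phi\|_{C^0(Z)}\le C_\delta\,e^{\delta\nu}\|\phi\|_{L^2},\qquad \phi\in V_\nu .
\end{equation}

Let $L_{ij}=x_i\partial_j-x_j\partial_i$. On the sphere, $\sum_{i<j}|L_{ij}\phi|^2=|d\phi|^2$. For $|\lambda|>h^2$ put
\[
c_i=\frac1{\lambda+a_i},\qquad c=\sum_{i=1}^nc_i,\qquad \alpha=\sum_{i=1}^nc_ix_i^2,
\]
and
\begin{equation}\label{eq:S}
\Sl:=\sum_{i<j}c_ic_jL_{ij}^2
=\alpha\sum_ic_i\partial_i^2-\sum_{i,j}c_ic_jx_ix_j\partial_i\partial_j-\sum_i(c-c_i)c_ix_i\partial_i .
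\end{equation}
These are the classical operators behind separation of variables in sphero-conal coordinates; see \cite{KKM94}. We shall not diagonalize them, so the $a_i$ need not be distinct.

\begin{lemma}\label{lem:S}
Let $\lambda>h^2$, and let $f$ be an even $\Z_2$ harmonic function with branching set $\Sigma_q$ on an open subset of $\R^n\setminus\{0\}$. Then so is $\Sl f$. If $f$ is critical, then
\begin{equation}\label{eq:AB}
A_{\Sl f}=\frac{6\varepsilon\alpha}{\lambda^2|\nabla q|}\,B_f .
\end{equation}
In particular, $\Sl V_\nu\subset V_\nu$.
\end{lemma}

\begin{proof}
The section $\Sl f$ is even, harmonic off $\Sigma_q$, and in $\C^{-3/2}$. Subtract $(\alpha/\lambda)\Delta f=0$ from \eqref{eq:S} and use $c_i-1/\lambda=-a_ic_i/\lambda$. On $D$ we obtain $\Sl f=-\mathcal D(f|_D)$, where
\[
\mathcal D=\frac\alpha\lambda\sum_{i<n}a_ic_i\partial_i^2+\sum_{i,j<n}c_ic_jx_ix_j\partial_i\partial_j+\sum_{i<n}(c-c_i)c_ix_i\partial_i .
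\]
Let $\Gamma_\lambda$ be the matrix of second-order coefficients of $\mathcal D$. On $\{x_n=0\}$ we have $\sum_{i<n}c_ix_i^2/a_i=(q-\alpha)/\lambda$. Therefore
\[
\Gamma_\lambda\nabla q=\frac{2q}\lambda(c_ix_i)_{i<n},\qquad
\Gamma_\lambda\nabla q\cdot\nabla q=\frac{4q(q-\alpha)}{\lambda^2},\qquad
\mathcal Dq=\frac{2cq}\lambda-\frac{2\alpha}{\lambda^2}.
\]
For any function $k$ smooth up to $\Sigma_q$, these identities give
\[
\mathcal D(|q|^\gamma k)=|q|^\gamma\Big(-\frac{2\gamma(2\gamma-1)\alpha}{\lambda^2q}\,k+\text{a smooth function}\Big).
\]
With $\gamma=1/2$ we get $\Sl f|_D=O(s^{1/2})$, so Lemma \ref{lem:reg}(3) applies.

If $f$ is critical, then $f|_D=|q|^{3/2}k$ with $B_f=|\nabla q|^{3/2}k$ on $\Sigma_q$. The case $\gamma=3/2$ then gives \eqref{eq:AB}. The last claim holds because $\Sl$ preserves homogeneity.
\end{proof}

\begin{proposition}\label{prop:inj}
For every $\nu\in\mathcal N$, the map $\tau:V_\nu\to C^0(Z)$ is injective.
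\end{proposition}

\begin{proof}
Let $\mathcal K$ be the finite-dimensional space of all critical eigensections with eigenvalue $\Lambda_\nu$. It is the sum of the kernels of $\tau$ for the two choices of $D$.

Take an even $\phi\in\mathcal K$, fix $\lambda>h^2$, and put
\[
f=|x|^\nu\phi,\qquad g=|x|^{2-n-\nu}\Sl\phi .
\]
Apply Lemma \ref{lem:green} with $\ell=x_i$, so that $X=L_{in}$. The field $J$ is homogeneous of degree $1-n$, so its flux through the sphere $|x|=\rho$ is independent of $\rho$. Hence $\int J\cdot\nabla\chi=0$ for every radial $\chi\in C_c^\infty(\R^n\setminus\{0\})$. Since $A_f=0$, summing over $i<n$ gives
\[
\int_{\Sigma_q}\chi\,|x|^2B_fA_g\,dS=0 .
\]
By \eqref{eq:AB}, $\varepsilon A_g$ is a positive function times $B_f$. Therefore $B_f=0$.

Thus every element of $\mathcal K$ lies in $\C^{5/2}$. Its derivative along $L_{ij}$ lies in $\C^{3/2}$, and so is again a critical eigensection. This shows that $L_{ij}\mathcal K\subset\mathcal K$.

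Let $\phi_1,\dots,\phi_k$ be a basis of $\mathcal K$ and put $\Phi=\sum\phi_j^2$. The invariance gives $|d\Phi|\le C\Phi$ on $\Sp\setminus Z$, while $\Phi$ tends to zero at $Z$. Gronwall's inequality along a shortest geodesic from $Z$ gives $\Phi\equiv0$. Hence $\mathcal K=0$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:cone}}

Suppose $f$ is a nonzero even critical function on a ball. Test the equation, using Lemma \ref{lem:energy}, against radial multiples of eigensections. This shows that the projection of $f$ to $V_\nu$ has the form $|x|^\nu\phi_\nu+|x|^{2-n-\nu}\psi_\nu$. Since $f$ is locally bounded, $\psi_\nu=0$.

Let $\nu$ be the least degree with $\phi_\nu\ne0$. As $\rho\to0$, the functions $\rho^{-\nu}f(\rho x)$ converge in $L^2_{\rm loc}$ to $|x|^\nu\phi_\nu$. By Lemma \ref{lem:reg}(1), the limit is critical.

Among the nonzero homogeneous even critical functions on $\R^n$, choose $g$ of least degree. This is possible because all such degrees lie in $\mathcal N$. Diagonalize $q$, and suppose that it does not depend on $x_j$, where $j<n$. The difference quotients of $g$ in $x_j$ are critical and converge to $\partial_jg$ in $L^2_{\rm loc}$. So $\partial_jg$ is a critical $\Z_2$ harmonic function of smaller degree, and must vanish.

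Thus $g$ descends to a space of dimension $1+\operatorname{rank}q\ge3$, on which the form is nondegenerate. This contradicts Proposition \ref{prop:inj}. \qed

\section{Hyperbolic Branching Sets}

In this section $q=\sum_{i<n}x_i^2/a_i$ and $Q=q-1$, so that $\Sigma_Q=\mathcal H$. We keep the notation of Section 3.1 and allow complex coefficients.

\subsection{Ellipsoidal coordinates}

Ellipsoidal coordinates were brought into this subject by Yan \cite{Yan25}, and were adapted to hyperbolas by Zhou \cite{Zho26}. We only use the outermost coordinate. For $\lambda>h^2$ and $\omega\in\Sp$, put
\[
x_i=\sqrt{\lambda+a_i}\;\omega_i\quad(1\le i\le n),\qquad P(\lambda)=\prod_{i=1}^n(\lambda+a_i).
\]
These are coordinates on the exterior of an ellipsoid, and $\big||x|^2-\lambda\big|\le h^2$. From now on $\alpha=\sum c_i\omega_i^2$. Direct computation gives
\begin{equation}\label{eq:coord}
\partial_\lambda=\frac12\sum c_ix_i\partial_i,\qquad
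\nabla\lambda=\frac4\alpha\,\partial_\lambda,\qquad
dx=\frac12\sqrt P\,\alpha\,d\lambda\,d\omega,\qquad
Q(x')=\lambda q(\omega')-\omega_n^2 .
\end{equation}
The last formula shows that $\mathcal H$ is given by $\omega\in Z$, and that $D$ and $D'$ are also independent of $\lambda$. Hence an even section $f$ is a family $F(\lambda)$ of even sections on the sphere. On $\mathcal H$ we have $u_f=\lambda^{-1/2}\tau F(\lambda)$.

Extend $F$ off the sphere by $F(\lambda,z)=f(\sqrt{\lambda+a_i}\,z_i)$. A prime will denote $\partial_\lambda$, and subscripts will denote derivatives in $z$. Then
\[
2F'=\sum c_iz_iF_i,\qquad 4F''=\sum c_ic_jz_iz_jF_{ij}-\sum c_i^2z_iF_i .
\]
Comparing with \eqref{eq:S}, we obtain
\begin{equation}\label{eq:lap}
\alpha\,\Delta f=4F''+2cF'+\Sl F .
\end{equation}
Next, let $\mathcal E=\sum x_i\partial_i$. We have $\Delta_zF=\lambda\Delta f+\sum a_i\partial_i^2f$. Writing $\Delta_z$ in polar coordinates, we find that a harmonic $f$ satisfies
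\begin{equation}\label{eq:Lambda}
-\Delta_{\Sp}F=\Lambda f,\qquad\text{where}\quad \Lambda:=\mathcal E(\mathcal E+n-2)-\sum_{i<n}a_i\partial_i^2 .
\end{equation}

\subsection{Separated solutions}

For sections on the sphere of class $\C^{1/2}$, integration by parts produces no contribution from $Z$. Thus
\begin{equation}\label{eq:sym}
\langle\Sl\phi,\psi\rangle=-\sum_{i<j}c_ic_j\langle L_{ij}\phi,L_{ij}\psi\rangle .
\end{equation}
By Lemma \ref{lem:S}, $\Sl$ restricts to an endomorphism of $V_\nu$, which is rational in $\lambda$. If $|\lambda|\ge100h^2$, then $|\lambda^2c_ic_j-1|\le3h^2/|\lambda|$. So \eqref{eq:sym} gives, in operator norm on $V_\nu$,
\begin{equation}\label{eq:Sbound}
\|\lambda^2\Sl+\Lambda_\nu\|\le\frac{3h^2}{|\lambda|}\,\Lambda_\nu .
\end{equation}

By a \emph{mode of degree $\nu$} we mean a solution of
\begin{equation}\label{eq:ode}
4F''+2cF'+\Sl F=0,\qquad F(\lambda)\in V_\nu .
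\end{equation}
A mode extends holomorphically to the universal cover of $\{|\lambda|>h^2\}$. For real $\lambda$ it defines an even $\Z_2$ harmonic function $f$, and $\Lambda f=\Lambda_\nu f$ by \eqref{eq:Lambda}.

The point $\lambda=\infty$ is a regular singular point of \eqref{eq:ode}. Its indicial equation is the scalar equation $4k^2+2(n-2)k=\Lambda_\nu$, with roots
\[
k=\frac\nu2\qquad\text{and}\qquad k=-\frac{\nu+n-2}2 .
\]
Call a mode \emph{pure} if it is a convergent series $\lambda^k(\phi+\phi_1\lambda^{-1}+\cdots)$ with $\phi\neq0$. It is \emph{growing} or \emph{decaying} according as $k$ is the first or the second root.

We recall what the method of Frobenius gives \cite[Chapter 4]{CL55}. For each $\phi\in V_\nu\setminus\{0\}$ there is a unique decaying mode $F^-_\phi$ with leading coefficient $\phi$; put $F_0^-=0$. Every mode has the form
\[
\lambda^{\nu/2}(\phi+\phi_1\lambda^{-1}+\cdots)+F^-_\psi+(\log\lambda)F^-_{\psi'},
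\]
where $\psi'=0$ unless the two roots differ by an integer.

Define the normalized monodromy operator $M$ and the numbers $\xi_\nu$ by
\[
(MF)(\lambda)=e^{\pi\ii(n-2)/2}F(e^{2\pi\ii}\lambda),\qquad \xi_\nu=e^{\pi\ii(\nu+(n-2)/2)} .
\]
Then $M$ acts by $\xi_\nu$ on growing modes and by $\bar\xi_\nu$ on decaying modes. It acts by $\xi_0$ on constants. The roots differ by an integer exactly when $\xi_\nu=\bar\xi_\nu$. In all cases
\begin{equation}\label{eq:mono}
(M-\xi_\nu)(M-\bar\xi_\nu)F=0
\end{equation}
for every mode $F$ of degree $\nu$, and every eigenvector of $M$ is pure.

Let $N=\frac12\nabla q$, and put $d\mathfrak m=\frac12|N|^2dS_Z$. For $n=3$, $dS_Z$ is counting measure. For two modes we define
\begin{equation}\label{eq:I}
I_{F,G}(\lambda)=\frac{\sqrt P}{\lambda}\int_Z\alpha\;\tau F\;\tau G\;d\mathfrak m .
\end{equation}
If $F,G$ are pure with exponents $k,l$ and leading coefficients $\phi,\psi$, then $I_{F,G}$ is a convergent series
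\begin{equation}\label{eq:Ilead}
I_{F,G}=\lambda^{k+l+n/2-2}\Big(\int_Z\tau\phi\;\tau\psi\,d\mathfrak m+O(\lambda^{-1})\Big).
\end{equation}
The following orthogonality relation is the main step.

\begin{lemma}\label{lem:orth}
Let $F$ and $G$ be pure modes of degrees $\mu\ne\nu$. Then the coefficient of $\lambda^{-1}$ in $I_{F,G}$ is zero.
\end{lemma}

\begin{proof}
Let $f,g$ be the corresponding $\Z_2$ harmonic functions. We shall write $(\Lambda_\mu-\Lambda_\nu)I_{F,G}$ as the derivative of a series without logarithms.

\medskip\noindent\textbf{Step 1: an identity on $\mathcal H$.}
In this step all derivatives are taken in $\R^{n-1}$, and we write $x$ for $x'$. Put $\Gamma=xx^{\top}-\operatorname{diag}(a_i)$. On the hyperplane, $\Lambda$ acts as $\sum\Gamma_{ij}\partial_i\partial_j+(n-1)\mathcal E$. We have
\[
\Gamma\nabla Q=2Q\,x,\qquad \Gamma\nabla Q\cdot\nabla Q=4Q(Q+1),\qquad \Lambda Q=2nQ+2 .
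\]
Hence $\Lambda|Q|^{1/2}=(n-1)|Q|^{1/2}$. Since $\sum_i\partial_i\Gamma_{ij}=nx_j$, it follows that
\[
\Lambda(|Q|^{1/2}u)=|Q|^{1/2}\big(\dv(\Gamma\nabla u)+\mathcal Eu+(n-1)u\big).
\]
Put $W=u_g\nabla u_f-u_f\nabla u_g$. The equations $\Lambda f=\Lambda_\mu f$ and $\Lambda g=\Lambda_\nu g$ give
\begin{equation}\label{eq:W}
(\Lambda_\mu-\Lambda_\nu)u_fu_g=\dv(\Gamma W)+x\cdot W
\end{equation}
on $D$, and by continuity on $\mathcal H$.

Extend $u_f$ and $u_g$ smoothly across $\mathcal H$. Let $\delta(Q)=dS_{\mathcal H}/(2|N|)$ be the Dirac distribution of $Q$, and put $\mathfrak n=|N|^3\delta(Q)$. Using
\[
Q\,\delta'(Q)=-\delta(Q),\qquad \Gamma\nabla|N|^3=3|N|^3x-3|N|N,
\]
we compute
\[
\dv(\mathfrak n\,\Gamma W)=\big(\dv(\Gamma W)+x\cdot W\big)\mathfrak n-3|N|\,(N\cdot W)\,\delta(Q).
\]
On $\mathcal H$ we have $N=\varepsilon|N|\partial_s$ and $s/|Q|\to1/(2|N|)$. So \eqref{eq:exp} gives $N\cdot W=\frac\varepsilon2(B_fA_g-A_fB_g)$. Combining these formulas with \eqref{eq:W}, we obtain
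\begin{equation}\label{eq:key}
(\Lambda_\mu-\Lambda_\nu)\,u_fu_g\,\mathfrak n=\dv(\mathfrak n\,\Gamma W)+\frac{3\varepsilon}4(B_fA_g-A_fB_g)\,dS_{\mathcal H}.
\end{equation}
By Lemma \ref{lem:green} with $\ell=1$, the last term is $(\varepsilon/\pi)$ times the divergence in $\R^n$ of
\[
J=\partial_nf\,\nabla\partial_ng-\partial_ng\,\nabla\partial_nf .
\]

\medskip\noindent\textbf{Step 2: integration over the ellipsoids.}
On the hyperplane we have
\[
dx'=\tfrac12\sqrt{P/\lambda}\;\alpha\,d\lambda\,d\omega',\qquad Q=\lambda q(\omega'),\qquad
\Gamma\nabla\lambda=\lambda\nabla\lambda=\frac{4\lambda}\alpha\partial_\lambda .
\]
On $\mathcal H$ we also have $|N(x)|^2=\lambda|N(\omega)|^2$. Hence $\mathfrak n=\frac12\sqrt P\,\alpha\,d\lambda\,d\mathfrak m$. Testing \eqref{eq:key} against compactly supported functions of $\lambda$ and using \eqref{eq:coord}, we find
\begin{equation}\label{eq:exact}
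\tfrac12(\Lambda_\mu-\Lambda_\nu)I_{F,G}=\Phi_1'+\frac\varepsilon\pi\Phi_2',
\end{equation}
where
\begin{align*}
\Phi_1&=2\sqrt P\int_Z\big(\tau G\;\tau F'-\tau F\;\tau G'\big)\,d\mathfrak m,\\
\Phi_2&=2\sqrt P\int_{\Sp}\big(\partial_nf\;\partial_\lambda(\partial_ng)-\partial_ng\;\partial_\lambda(\partial_nf)\big)\,d\omega .
\end{align*}

\medskip\noindent\textbf{Step 3: there are no logarithms.}
Clearly $\Phi_1$ is a power of $\lambda$ times a function holomorphic at $\infty$. For $\Phi_2$, note that
\[
\partial_n\lambda=\frac{2\omega_n}{\sqrt\lambda\,\alpha},\qquad
\partial_n\omega_i=\frac{\delta_{in}}{\sqrt\lambda}-\frac12c_i\omega_i\,\partial_n\lambda .
\]
The function $\lambda\alpha=1+O(\lambda^{-1})$ is holomorphic at $\infty$, uniformly in $\omega$. Moreover, $F$ takes values in a finite-dimensional space of $W^{1,2}$ sections. If $F$ has exponent $k$, it follows that $\lambda^{1/2-k}\partial_nf$ is holomorphic at $\infty$ with values in $L^2$ of the sphere. The same applies to $g$. So $\Phi_2$ is also a power of $\lambda$ times a function holomorphic at $\infty$.

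The derivative of such a series has no $\lambda^{-1}$ term. The lemma now follows from \eqref{eq:exact}.
\end{proof}

\begin{lemma}\label{lem:indep}
Let $\xi\in\mathbb C$ and $\rho>h^2$. For each $\nu\in\mathcal N$, let $G_\nu$ be a mode of degree $\nu$, possibly zero, with $MG_\nu=\xi G_\nu$. Let $k_0\in C^0(Z)$, with $k_0=0$ unless $\xi=\xi_0$. Suppose that
\[
k_0+\sum_{\nu\in\mathcal N}\tau G_\nu(\lambda)=0\qquad\text{for }|\lambda|=\rho,\ |\arg\lambda|\le\pi,
\]
with uniform convergence in $C^0(Z)$. Then $k_0=0$ and all $G_\nu$ vanish.
\end{lemma}

\begin{proof}
Each nonzero $G_\nu$ is pure. Suppose that some $G_\nu$ is growing, with leading coefficient $\phi$. Then $\xi=\xi_\nu$, so the exponents of all nonzero terms of the relation lie in $\nu/2+\Z$.

Pair the relation with $F^-_{\bar\phi}$ as in \eqref{eq:I}. By \eqref{eq:Ilead}, every resulting term is single-valued on $|\lambda|>h^2$. We integrate term by term over $|\lambda|=\rho$. The term coming from $k_0$ is $O(|\lambda|^{-1-\nu/2})$ at infinity and contributes zero. The terms of degree $\mu\ne\nu$ contribute zero by Lemma \ref{lem:orth}. What remains is
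\[
2\pi\ii\int_Z|\tau\phi|^2\,d\mathfrak m=0,
\]
which contradicts Proposition \ref{prop:inj}.

So every nonzero $G_\nu$ is decaying. The nonzero terms of the relation therefore have distinct nonpositive exponents, which differ by integers. If there are any such terms, let $k$ be the largest exponent. Multiply the relation by $\lambda^{-k}$ and average over the circle. Only the leading coefficient of one term survives. This coefficient is either $k_0\ne0$, or $\tau\phi$ with $\phi\ne0$. Proposition \ref{prop:inj} again gives a contradiction.
\end{proof}

\subsection{Proof of Theorem \ref{thm:hyp}}

Fix $R\ge30h$. The region $\Omega=\{\frac65R^2<\lambda<\frac72R^2\}$ lies in the shell $\{R<|x|<2R\}$. Write $\lambda=2R^2e^t$, so that the ellipsoids with $|t|\le\frac12$ lie in $\Omega$. Put
\[
\mathcal R=\{t\in\mathbb C:\ |\Rea t|\le\tfrac14,\ |\Ima t|\le3\pi\}.
\]
We first show that the expansion into modes can be continued around $\lambda=\infty$.

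\begin{lemma}\label{lem:conv}
Let $F(\lambda)$ be an even $\Z_2$ harmonic function on $\Omega$, and let $F_\nu(\lambda)$ be its orthogonal projection to $V_\nu$. Then $F_\nu$ is a mode of degree $\nu$, and
\[
\sum_{\nu\in\mathcal N}\ \sup_{t\in\mathcal R}\|\tau F_\nu\|_{C^0(Z)}<\infty .
\]
For real $t\in\mathcal R$ we have $\sum_\nu\tau F_\nu=\tau F$.
\end{lemma}

\begin{proof}
Since $\partial_\lambda$ is tangent to $\mathcal H$, all $\lambda$-derivatives of $F$ lie in $\C^{1/2}$. Pair \eqref{eq:lap} with elements of $V_\nu$ and use \eqref{eq:sym} and $\Sl V_\nu\subset V_\nu$. This shows that $F_\nu$ solves \eqref{eq:ode}. The series $\sum F_\nu$ converges to $F$ in $L^2_{\rm loc}(\Omega)$, so the last assertion follows from Lemma \ref{lem:reg}(1).

Put $m=\frac12\sqrt{\Lambda_\nu}\ge\nu/2$. We may assume $m\ge2n$, since this omits only finitely many $\nu$. Constants below are independent of $\nu$. In the variable $t$, equation \eqref{eq:ode} becomes
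\begin{equation}\label{eq:odet}
\ddot F_\nu+\beta\dot F_\nu=\mathcal BF_\nu,\qquad \beta=\tfrac12\lambda c-1,\qquad \mathcal B=-\tfrac14\lambda^2\Sl .
\end{equation}
For $|\Rea t|\le\frac12$ we have $|\lambda|\ge900h^2$. Hence $|\beta|\le n$, and \eqref{eq:Sbound} gives $\|\mathcal B-m^2\|\le m^2/300$.

For real $t$, the function $y=\|F_\nu\|_{L^2}^2$ satisfies $\ddot y+\beta\dot y\ge\frac32m^2y$. The function $\cosh mt$ satisfies the opposite inequality, because $m\ge2n$. Also $y\le\|F\|_{L^2}^2\le C$ at $t=\pm\frac12$. The maximum principle gives $y\le C\cosh(mt)/\cosh(m/2)$, and so
\[
\|F_\nu\|\le Ce^{-m/8}\qquad\text{on }[-\tfrac14,\tfrac14].
\]
Integrating \eqref{eq:odet} twice over this interval gives $\|\dot F_\nu\|\le Cm^2e^{-m/8}$ there.

The vector $Y=(F_\nu,\dot F_\nu/m)$ satisfies
\[
\dot Y=m\begin{pmatrix}0&1\\1&0\end{pmatrix}Y+\mathcal AY,\qquad \|\mathcal A\|\le n+\frac m{300}.
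\]
Along a vertical line in the $t$-plane, the first term is multiplied by $\ii$ and becomes skew-Hermitian. It therefore does not change $\|Y\|$. Since $\frac18-\frac\pi{100}>\frac1{12}$, we obtain on $\mathcal R$
\[
\|F_\nu\|\le Cm\,e^{-m/8}\,e^{3\pi(n+m/300)}\le C'e^{-\nu/24}.
\]
The convergence now follows from \eqref{eq:trace} with $\delta=1/48$, and from the polynomial growth of the counting function of $\mathcal N$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:hyp}]
A critical function has a critical differential, and $\I$ has no parallel sections. So it suffices to consider an even critical $1$-form $v$.

\medskip\noindent\textbf{Step 1: reduction to a function.}
The upper half of $\Omega$ is simply connected, so $v=df$ there for a real harmonic function $f$. This function satisfies the Neumann condition on $D$ and is locally constant on $D'$. Its values on $D'$ thus depend only on $\omega$.

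The components of $D'\cap\Sp$ have disjoint closures. Hence there is a function $\phi_0$ on the upper hemisphere that minimizes the Dirichlet energy among functions with these values on $D'$. Near each point of $Z$, after subtracting a constant, its extension of degree zero is an even $\Z_2$ harmonic function. So $k_0:=\tau\phi_0$ is well defined.

Lemma \ref{lem:S} is local, and $\Sl$ annihilates constants. Therefore $\Sl\phi_0$ is a harmonic section of finite energy on the sphere, and so it vanishes. By \eqref{eq:lap}, the function $\phi_0(\omega)$ is harmonic on the upper half of $\Omega$. Thus $F=f-\phi_0$ is an even $\Z_2$ harmonic function on $\Omega$. Criticality of $v$ says that $k_0+\tau F(\lambda)=0$.

Put $k_\nu=\tau F_\nu$ for $\nu\in\mathcal N$, and regard $k_0$ as a constant function of $t$. By Lemma \ref{lem:conv} and the identity theorem,
\begin{equation}\label{eq:rel}
\sum_{\nu\in\{0\}\cup\mathcal N}k_\nu=0\qquad\text{on }\mathcal R,
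\end{equation}
with absolute and uniform convergence.

\medskip\noindent\textbf{Step 2: separating different monodromies.}
Put $\vartheta_\nu=\Rea\xi_\nu\in[-1,1]$. By \eqref{eq:mono},
\[
\xi_0\,k_\nu(t+2\pi\ii)+\bar\xi_0\,k_\nu(t-2\pi\ii)=2\vartheta_\nu\,k_\nu(t),
\]
and this also holds for $\nu=0$. Suppose that $\sum\vartheta_\nu^jk_\nu=0$ on $\mathcal R$ for some $j\ge0$. The displayed identity gives $\sum\vartheta_\nu^{j+1}k_\nu=0$ for real $t\in\mathcal R$. Since $|\vartheta_\nu|\le1$, this series again converges uniformly on all of $\mathcal R$, and so vanishes there.

Starting from \eqref{eq:rel}, we conclude that $\sum p(\vartheta_\nu)k_\nu=0$ on $\mathcal R$ for every polynomial $p$. Fix $\vartheta\in[-1,1]$, and take $p(y)=\big(1-\frac14(y-\vartheta)^2\big)^j$. Letting $j\to\infty$, dominated convergence gives
\begin{equation}\label{eq:class}
\sum_{\nu:\ \vartheta_\nu=\vartheta}k_\nu=0\qquad\text{on }\mathcal R .
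\end{equation}

\medskip\noindent\textbf{Step 3: a single monodromy class.}
Choose $\xi$ with $|\xi|=1$ and $\Rea\xi=\vartheta$, and consider only the indices in \eqref{eq:class}. For these, $\xi_\nu\in\{\xi,\bar\xi\}$. Apply $M-\bar\xi$ to \eqref{eq:class}. The resulting relation converges uniformly for $\Rea t=0$ and $|\Ima t|\le\pi$.

By \eqref{eq:mono}, each $G_\nu=(M-\bar\xi)F_\nu$ satisfies $MG_\nu=\xi G_\nu$. The constant term, if present, is $(\xi_0-\bar\xi)k_0$, which vanishes unless $\xi_0=\xi$. Lemma \ref{lem:indep} shows that all these terms are zero.

Hence $MF_\nu=\bar\xi F_\nu$, and the constant term of \eqref{eq:class} vanishes unless $\xi_0=\bar\xi$. Now Lemma \ref{lem:indep} applies to \eqref{eq:class} itself, with $\bar\xi$ in place of $\xi$. As $\vartheta$ was arbitrary, we obtain $F=0$ and $k_0=0$.

Since $k_0=0$, each $L_{ij}\phi_0$ lies in $\C^{1/2}$. It is a harmonic section of finite energy on the sphere, and so it vanishes. Thus $\phi_0$ is constant, and $v=0$ on $\Omega$. By real analyticity, $v=0$ on the whole shell.
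\end{proof}

\section{Ellipsoidal and Parabolic Branching Sets}

We now prove Theorem \ref{thm:class}. The implication $(2)\Rightarrow(3)$ is immediate.

\subsection{Construction}

Suppose that $q$ is semidefinite. After a rigid motion and a rescaling of $Q$, we have $Q=H(0,\cdot)$, where
\[
H(\lambda,x')=1-\sum_{i\in I}\frac{x_i^2}{a_i+\lambda}\qquad\text{or}\qquad
H(\lambda,x')=\lambda+2x_1-\sum_{i\in I}\frac{x_i^2}{a_i+\lambda}.
\]
Here $I\subset\{1,\dots,n-1\}$ is nonempty, all $a_i>0$, and $1\notin I$ in the second case. Put $S(\lambda)=\prod_{i\in I}(a_i+\lambda)$. In both cases
\begin{equation}\label{eq:H}
|\nabla H|^2=4\,\partial_\lambda H,\qquad \Delta H=-2S'/S .
\end{equation}

Define $(\mu_1,\mu_2)\in\R^2$ by
\begin{equation}\label{eq:mu}
H(\mu_1^2,x')=\mu_2^2,\qquad x_n=\mu_1\mu_2 .
\end{equation}
If $x_n\ne0$, then $\mu_1^2$ is the unique positive zero of the increasing function $\widehat H=H-x_n^2/\lambda$. If $x_n=0$ and $Q>0$, then $\mu_1=0$ and $\mu_2=\pm\sqrt Q$. If $x_n=0$ and $Q<0$, then $\mu_2=0$ and $\mu_1^2$ is the unique positive zero of $H$. On $\Sigma_Q$ both variables vanish.

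Off $\Sigma_Q$, the system \eqref{eq:mu} thus has exactly two solutions $\pm(\mu_1,\mu_2)$. Its Jacobian $2(\mu_1^2\partial_\lambda H+\mu_2^2)$ is nonzero there, so they depend analytically on $x$.

Let $K(t)$ be the odd primitive of $t^{-2}S(t^2)^{-1/2}$ for which $tK(t)$ is analytic at $0$. Then $K(t)=-S(0)^{-1/2}t^{-1}+O(t)$.

\begin{proposition}\label{prop:exist}
The function
\[
f=\int_0^{\mu_1}\frac{H(t^2,x')}{\sqrt{S(t^2)}}\,dt-\mu_1^2\mu_2^2\,K(\mu_1)
\]
is a nondegenerate $\Z_2$ harmonic function on $\R^n$ with branching set $\Sigma_Q$, and $|df|$ has polynomial growth.
\end{proposition}

This is a two-valued version of Dirichlet's integral for the potential of a solid ellipsoid. Up to constant factors, it reproduces the functions of Yan \cite{Yan25} and Zhou \cite{Zho26} in the cases they treat.

\begin{proof}
The function $f$ is analytic in $(x',\mu_1,\mu_2)$ and odd in $(\mu_1,\mu_2)$. Where $x_n\ne0$, write $f=\mathcal F(x,\mu_1(x))$ with
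\[
\mathcal F(x,\mu)=\int_0^\mu\frac{H(t^2,x')}{\sqrt{S(t^2)}}\,dt-x_n^2K(\mu).
\]
The derivative $\partial_\mu\mathcal F=\widehat H(\mu^2,x)/\sqrt{S(\mu^2)}$ vanishes at $\mu=\mu_1$. Hence $\nabla f=\nabla_x\mathcal F$ and
\[
\Delta f=\Delta_x\mathcal F+\frac{\nabla\widehat H\cdot\nabla\mu_1}{\sqrt{S(\mu_1^2)}}.
\]
By \eqref{eq:H}, the functions $\Delta_x\mathcal F$ and $2/(\mu\sqrt{S(\mu^2)})$ have the same derivative in $\mu$. Both are odd, so they are equal. On the other hand,
\[
\nabla\mu_1=-\frac{\nabla\widehat H}{2\mu_1\partial_\lambda\widehat H},\qquad |\nabla\widehat H|^2=4\,\partial_\lambda\widehat H .
\]
So the second term is $-2/(\mu_1\sqrt{S(\mu_1^2)})$. Thus $\Delta f=0$ where $x_n\neq0$, and by continuity everywhere off $\Sigma_Q$.

From \eqref{eq:mu} we get $\mu_1^2+\mu_2^2\le C(1+|x|^2)$. The formula $\nabla f=\nabla_x\mathcal F$, in which $\partial_nf=-2\mu_2\mu_1K(\mu_1)$, then shows that $|df|$ is locally bounded and has polynomial growth.

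Near $\Sigma_Q$, put $b=\partial_\lambda H(0,x')=\frac14|\nabla Q|^2>0$ and take $D=\{Q<0\}$. Then $Q=\mu_2^2-b\mu_1^2+O(\mu_1^4)$. Writing $|\mu|^2=\mu_1^2+\mu_2^2$, we obtain
\[
\zeta=\frac{(\sqrt b\,\mu_1+\ii\mu_2)^2}{2\sqrt b}+O(|\mu|^4),\qquad
\sqrt{S(0)}\,f=2\mu_1\mu_2^2-\frac23b\mu_1^3+O(|\mu|^5).
\]
The first formula shows that $f$ has monodromy $-1$ around $\Sigma_Q$. Together they give
\[
f=-\frac43\Big(\frac{|\nabla Q|}{S(0)}\Big)^{1/2}\Rea\zeta^{3/2}+O(|\zeta|^{5/2}),
\]
so $f$ is nondegenerate.
\end{proof}

\subsection{Scale-down limit}

It remains to prove $(3)\Rightarrow(1)$. We follow the scale-down strategy of \cite{Zho26}, with Theorem \ref{thm:cone} in place of the theorem of Chen and He.

Suppose that $q$ is indefinite and that $v$ is a nonzero critical $1$-form of polynomial growth. Its Cartesian components lie in $\C^{1/2}$, so they are $\Z_2$ harmonic functions. Polynomial growth provides radii $R_k\to\infty$ with
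\[
\|v\|_{L^2(B_{2R_k})}\le C\|v\|_{L^2(B_{R_k})}.
\]
Let $v_k$ be the pull-back of $v$ under $x\mapsto R_kx$, normalized so that $\|v_k\|_{L^2(B_1)}=1$. Its branching set is defined by the polynomial $R_k^{-2}Q(R_kx')$, which converges to $q$. The constant in Lemma \ref{lem:energy} does not depend on the branching set. Hence the $v_k$ are uniformly bounded on $B_{3/2}$.

On each compact subset of the complement of $\Sigma_q$, the line bundle of $v_k$ is identified with that of $\Sigma_q$ for large $k$. By interior estimates, a subsequence converges smoothly on compact subsets of $B_{3/2}\setminus\Sigma_q$. The limit $v_\infty$ is bounded, closed and coclosed, and $\|v_\infty\|_{L^2(B_1)}=1$ by dominated convergence.

The complement of $\Sigma_q$ is invariant under dilations, so we can define
\[
f(x)=\int_0^1\langle v_\infty(tx),x\rangle\,dt .
\]
Since $v_\infty$ is closed and bounded, $df=v_\infty$. Thus $f$ is a nonzero $\Z_2$ harmonic function on $B_{3/2}$ with branching set $\Sigma_q$. Its gradient is bounded, so it is critical by Lemma \ref{lem:reg}. This contradicts Theorem \ref{thm:cone}, and completes the proof of Theorem \ref{thm:class}. \qed

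\begin{remark}
The proof of Theorem \ref{thm:hyp} uses that the confocal family of a hyperboloid contains compact hypersurfaces, on which the spectrum is discrete. This fails for hyperbolic paraboloids and for cylinders. Whether the indefinite quadrics of these types carry critical solutions of faster than polynomial growth is left open.
\end{remark}

\end{document}
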